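\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ACZ}{\mathsf{AC}^0}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\Share}{\mathsf{Share}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\same}{\mathsf{same}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
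\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Rate-One Non-Malleable Codes for Small-Depth Circuits\\ with Nearly Exponential Security}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give explicit non-malleable codes of rate $1-o(1)$ against tampering by small-depth circuits, with no assumptions and no setup. For circuits of any fixed depth and polynomial size, a $k$-bit message is encoded into $k+k/\polylog(k)$ bits, and the error is $2^{-k/\polylog(k)}$. For every $\gamma>0$ there is also a code of length $k+k^{1-\Omega(1)}$ and error $2^{-k^{1-\gamma}}$ that withstands circuits of depth $d$ and size $\exp(k^{\Omega(1/d)})$, for all $d$ up to $\Theta(\log k/\log\log k)$. The earlier codes for these classes, due to Ball, Dachman-Soled, Guo, Malkin and Tan (FOCS 2018) and to Ball, Guo and Wichs (CRYPTO 2019), have rate tending to zero, and the smaller of their errors is $\exp(-k^{\Omega(1/d)})$. Rate one was known for functions of logarithmic locality (Gupta, Maji and Wang, CRYPTO 2019).

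Our codeword is a small-bias encoding of the message followed by a short tag. The tag contains parity checks, masked by a pad that is stored at secret positions. Using the inability of small-depth circuits to sample good codes, we show that tampered data which passes the checks is either unchanged or belongs to a list that depends only on the circuit.
\end{abstract}

\section{Introduction}

A non-malleable code, as defined by Dziembowski, Pietrzak and Wichs~\cite{DPW18}, limits what an adversary can achieve by modifying an encoded message. The guarantee concerns a class $\mathcal F$ of tampering functions and the following experiment, for $f\in\mathcal F$.
\begin{enumerate}
\item A message $m\in\zo^k$ is mapped by a public randomized encoder to a word $\E(m)\in\zo^n$.
\item The adversary replaces this word with $f(\E(m))$.
\item A public decoder returns $\tilde m=\D(f(\E(m)))$.
\end{enumerate}
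The code has error $\eps$ if a simulator that does not know $m$ can reproduce $\tilde m$ to within statistical distance $\eps$. The simulator is allowed to answer ``same'', which stands for $m$. Thus the adversary may preserve the message or destroy it, but cannot turn it into a related one.

Three quantities measure such a code: the strength of $\mathcal F$, the rate $k/n$, and the error. Against small circuits, an inefficient randomized construction attains rate $1-o(1)$~\cite{CG16}. This paper is about attaining that rate explicitly and unconditionally when $\mathcal F$ consists of small-depth circuits of unbounded fan-in.

\paragraph{Prior work on small-depth tampering.}
Ball, Dachman-Soled, Kulkarni and Malkin~\cite{BDKM16} handled local functions, in which each output bit depends on few input bits. Chattopadhyay and Li~\cite{CL17} gave the first code against $\ACZ$, of length $2^{O(\sqrt k)}$. Ball, Dachman-Soled, Guo, Malkin and Tan~\cite{BDGMT18} gave the first efficient one. Their main theorem gives length $k^{1+o(1)}$ against $\ACZ$, and length $k^{1+c}$, for any constant $c>0$, against polynomial-size circuits of depth $\Theta(\log n/\log\log n)$. The error is inverse quasi-polynomial. Ball, Guo and Wichs~\cite{BGW19} then constructed codes against decision trees of depth $n^{1/4-o(1)}$. From these they obtained codes of length $k^{1+c}$ and error $\exp(-n^{\Omega(1/d)})$ against depth-$d$ circuits of size $\exp(n^{\Omega(1/d)})$.

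The rate of all these codes for circuits tends to zero. Gupta, Maji and Wang~\cite{GMW19} reached rate $1-o(1)$ for functions of locality $\xi\log n$, where $\xi<1$ is a constant. To our knowledge, no explicit unconditional code of constant rate was known even against polynomial-size DNFs.

\subsection{This work: Rate one and nearly exponential security}

We improve the rate and the error at the same time.

\begin{theorem}[Codes for small-depth circuits; informal version]\label{thm:informal}
For every constant $\gamma\in(0,1)$ there is a constant $c>0$ and an explicit, efficient non-malleable code of length $n\le k+k^{1-c}$ and error $2^{-k^{1-\gamma}}$ against circuits of depth $d$ and size $2^{k^{c/d}}$, for all $d\le c\log k/\log\log k$.
\end{theorem}

This class includes all polynomial-size circuits of depth $(c/2)\log k/\log\log k$. It also includes decision trees of depth $k^{c/3}$, and hence functions of that locality. For constant depth and polynomial size the error is smaller still.

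\begin{theorem}[Codes for $\ACZ$; informal version]\label{thm:informal-ac0}
For all constants $d$ and $a$ there is an explicit, efficient non-malleable code of length $k+k/\polylog(k)$ and error $2^{-k/\polylog(k)}$ against circuits of depth $d$ and size $k^a$. A single code of rate $1-o(1)$ and error $2^{-k^{1-o(1)}}$ works against all of $\ACZ$.
\end{theorem}

Both results are cases of Theorem~\ref{thm:main} in Section~\ref{sec:together}. The decoder is deterministic, and the encoder and decoder run in time polynomial in $k$. The table compares the results for depth $d$.

\begin{center}
\begin{tabular}{llll}
\hline
 & Circuit size & Length & Error\\
\hline
\cite{BDGMT18} (constant $d$) & polynomial & $k^{1+o(1)}$ & $k^{-\omega(1)}$\\
\cite{BGW19} & $\exp(k^{\Omega(1/d)})$ & $k^{1+c}$ & $\exp(-k^{\Omega(1/d)})$\\
Theorem~\ref{thm:informal} & $\exp(k^{\Omega(1/d)})$ & $k+k^{1-\Omega(1)}$ & $\exp(-k^{1-\gamma})$\\
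Theorem~\ref{thm:informal-ac0} (constant $d$) & polynomial & $k+k/\polylog(k)$ & $\exp(-k/\polylog(k))$\\
\hline
\end{tabular}
\end{center}

\begin{remark}[On the optimality of the parameters]
Every code has error at least $2^{-(n-k)-1}$, even against depth-one circuits. Indeed, some message $m$ has at most $2^{n-k}$ encodings, so one of them, $x^*$, has probability at least $2^{k-n}$. Take three distinct messages $m,m',m''$. Let $f$ send $x^*$ to a fixed encoding of $m''$, and every other word to a fixed encoding of $m'$. The decoder outputs $m''$ with probability at least $2^{k-n}$ on message $m$, and never on message $m'$. So in Theorem~\ref{thm:informal-ac0} the exponent of the error is optimal up to a polylogarithmic factor. As for depth, going beyond $O(\log n/\log\log n)$ would separate $\mathsf{P}$ from $\mathsf{NC}^1$~\cite{BDGMT18}.
\end{remark}

\begin{remark}[On what is not improved]
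The constants in our exponents are poor, and we have not tried to optimize them. In particular, for decision trees the code of~\cite{BGW19} tolerates greater depth than ours, at a vanishing rate.
\end{remark}

\subsection{Our Techniques}

The reduction of~\cite{BDGMT18} places the message on the variables that survive a random restriction, and so most of the codeword is padding. We instead use a codeword $(y,x)$ in which the \emph{data} $y$ is barely longer than the message, and only a short \emph{tag} $x$ is protected against restrictions. The tag holds a key $s$ under a low-rate non-malleable code. The key contains a random sample of an error-correcting encoding of $y$, which exposes any change to $y$ provided that the key is intact. This much follows the rate compilers of~\cite{AGMPP15,GMW19}. The hard case is an adversary who installs an unrelated key $\tilde s$ and, with it, data $\tilde y$ that depends on $y$.

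\paragraph{Small-Depth Circuits to Leaky Forests.}
Each bit of the tag is split into XOR shares. For fixed $y$, the multi-switching lemma then turns the circuit into a \emph{leaky forest} in the unshared bits: one common decision tree, followed by a shallow tree for each output. The restriction appears only in the proof, so it can be truly random and no seed has to be stored.

\paragraph{Forests to Split State.}
The key is protected by a split-state code, with one half hidden at secret positions and the other half XOR-shared. As in~\cite{BDKM16,BGW19}, unequal lengths ensure that the two halves learn little about each other. We need security to hold jointly with an arbitrary subcube test, and with very small error, so we give a direct proof.

\paragraph{Hidden Parity Checks.}
We cut $y$ into blocks and put the syndrome of each block in the tag. A block and its syndrome form a word of a code with good distance. On a \emph{uniform} input, a small-depth circuit can output essentially only a short list of such words. This is a list version of the sampling lower bounds of~\cite{LV12,BIL12}. The actual input is not uniform, however. It contains valid syndromes, and the adversary could copy them.

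We therefore store syndrome bit $i$ as $\sigma_i=(Hy)_i\oplus v_{h(i)}$, where $v$ is a uniform string in the tag and $h$ is a hash function in the key. A query algorithm can tell $(v,\sigma)$ from uniform only by reading pairs of positions that are matched by $h$. To check one tampered block, the decoder reads positions chosen by $\tilde s$. When $\tilde s\ne s$ these positions are nearly independent of $h$, and so few matched pairs are read. Each matched pair raises the probability of a transcript by a factor of at most two. Hence the list bound, which has very small error, carries over from the uniform input to the actual one.

\paragraph{From a List to a Simulator.}
At this point, accepted data either equals $y$ or lies in a fixed list of size $2^{o(k)}$. Once we condition on the few linear functions of $y$ that enter the tag, each possible outcome is the intersection of an affine condition with a small-depth condition on $y$. A small-bias encoding of the message fools all of these together. The simulator just runs the experiment with uniform $y$.

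\begin{remark}[Relation to earlier techniques]
Several other ingredients are borrowed. Parity encodings were used against $\ACZ$ leakage in~\cite{FRRTV10}. Pads drawn from secret positions of a public random string come from the bounded storage model~\cite{AR99}. Leakage-resilient split-state codes were introduced in~\cite{ADKO15b}, and Lemma~\ref{lem:rect} is a variant of the observation of~\cite{BFOSV20} that very small error already implies leakage resilience. The use of hypercontractivity in Lemma~\ref{lem:list} follows~\cite{LV12}. The main new step is the analysis of the hidden parity checks, in Section~\ref{sec:detect}.
\end{remark}

\subsection{Related Work}

Explicit codes of rate one are known for bit-wise tampering~\cite{CG14}, and for bit-wise tampering combined with permutations~\cite{AGMPP15}. For two split states the rate is at most $1/2$~\cite{CG16}, so a reduction of the whole message to that model cannot give rate one. Li~\cite{Li23} constructed split-state codes with constant rate and exponentially small error. We apply his code to the key only.

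\paragraph{Conditional results.}
Codes of rate one against circuits of a fixed polynomial size are known with a common reference string~\cite{FMVW14}, or under hardness assumptions from derandomization~\cite{BSS24}. Freitag, Komargodski, Kondapaneni and Silbak~\cite{FKKS26} obtain rate one against bounded polynomial depth in the auxiliary-input random oracle model. These works treat stronger adversaries than ours, but they need setup or assumptions.

\section{Preliminaries}

\subsection{Basic Notation}

Logarithms are to base two, and $\Delta$ is statistical distance. For a list $r$ of positions, $x_r$ is the list of the corresponding bits of $x$. A \emph{subcube} is a set of strings defined by fixing some coordinates. A distribution on strings is \emph{$t$-wise independent} if every $t$ coordinates are jointly uniform. In that case a decision tree of depth at most $t$ reaches each leaf with the same probability as on a uniform input. A distribution is \emph{$\beta$-biased} if every nontrivial character has expectation at most $\beta$ in absolute value. We often use $\binom{a}{t}\le(\eu a/t)^t$. Fields of characteristic two are constructed in deterministic polynomial time~\cite{Sho90}.

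A restriction $\rho\gets\cR_p$ leaves each variable \emph{live} with probability $p$ and otherwise fixes it to a uniform bit, independently. Applying $\cR_p$ and then $\cR_{p'}$ gives $\cR_{pp'}$.

\subsection{Non-malleable Codes}

\begin{definition}[Non-malleable code~\cite{DPW18}]
A \emph{coding scheme} is a randomized map $\E\colon\zo^k\to\zo^n$ and a deterministic map $\D\colon\zo^n\to\zo^k\cup\{\bot\}$ such that $\D(\E(m))=m$ always. It is \emph{non-malleable against $\mathcal F$ with error $\eps$} if for every $f\in\mathcal F$ there is a random variable $\Sim_f$ on $\zo^k\cup\{\bot,\same\}$ with the following property. For every $m$, the distribution of $\D(f(\E(m)))$ is within distance $\eps$ of that of $\Sim_f$ with $\same$ replaced by $m$.
\end{definition}

Replacing $\bot$ by a fixed message gives the formulation through non-malleable reductions~\cite{ADKO15a} that is used in~\cite{BDGMT18}.

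\subsection{Tampering Function Families}

\subsubsection{Split-State Functions}

A split-state function maps a word $(L,R)$, with halves of equal length, to $(f_1(L),f_2(R))$, where $f_1$ and $f_2$ are arbitrary.

\begin{theorem}[\cite{Li23}]\label{thm:li}
There are explicit, efficient non-malleable codes against split-state functions with message length $\ell$, codeword length $O(\ell)$ and error $2^{-\Omega(\ell)}$.
\end{theorem}

\subsubsection{Small-Depth Circuits and Leaky Forests}

A function is in $\AC_d(S)$ if each of its output bits is computed by a circuit of depth $d$ with at most $S$ AND and OR gates of unbounded fan-in, whose inputs are literals. A \emph{forest of depth $T$} computes each output bit by a decision tree of depth at most $T$.

\begin{definition}[Leaky forest]
A function is in $\LF(D,T)$ if it is computed by a \emph{common} decision tree of depth at most $D$, each leaf of which is labeled by a forest of depth $T$.
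\end{definition}

This class is closed under restrictions.

\subsection{Pseudorandom Ingredients}

\subsubsection{Three Encodings}

The first encoding is a weak form of the probabilistic encodings of~\cite{CDMW08}.

\begin{lemma}\label{lem:rpe}
For all $\ell,t\ge1$ there is an efficient randomized encoding of $\ell$-bit strings, of length $(\ell+t)\lceil\log(\ell+t)\rceil$, that is $t$-wise independent for every message. Its decoder is efficient and maps every word to an $\ell$-bit string.
\end{lemma}
\begin{proof}
Work over a field of size $2^{\lceil\log(\ell+t)\rceil}$. Take the polynomial of degree less than $\ell+t$ whose $t$ lowest coefficients are uniform and whose other coefficients are the message bits. Output its values at $\ell+t$ points. Any $t$ of them are jointly uniform. To decode, interpolate and read one bit from each of the top $\ell$ coefficients.
\end{proof}

\begin{lemma}\label{lem:sys}
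For all $\ell,t\ge1$ there is an explicit $\F_2$-linear map $H'$ from $\ell$ bits to $t\lceil\log(\ell+t)\rceil$ bits such that the code $\{(a,H'a):a\in\zo^\ell\}$ has distance greater than $t$.
\end{lemma}
\begin{proof}
Over a field of size $2^{\lceil\log(\ell+t)\rceil}$, interpolate the bits of $a$ at $\ell$ points by a polynomial of degree less than $\ell$. Let $H'a$ be its values at $t$ further points. A nonzero polynomial vanishes on fewer than $\ell$ of the $\ell+t$ points.
\end{proof}

The third encoding adds the message to a powering generator in the style of~\cite{AGHP92}. Given $K$, pad $m\in\zo^k$ with zeros and write it as $m_1,\dots,m_\ell\in\F_{2^K}$, where $\ell=\lceil k/K\rceil$. For uniform $a_0,a_1\in\F_{2^K}$, let
\[
\E_0(m)=(a_0,\;a_1,\;m_1+a_0a_1,\;m_2+a_0^2a_1,\;\dots,\;m_\ell+a_0^\ell a_1).
\]
The decoder $\D_0$ subtracts $a_0^ia_1$ from the entry that holds $m_i$ and drops the padding. It is defined on all words.

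\begin{lemma}\label{lem:bias}
For every $m$, the distribution $\E_0(m)$ is $k2^{-K}$-biased.
\end{lemma}
\begin{proof}
Up to an additive constant, a nonzero linear function of $\E_0(m)$ has the form $\mathrm{Tr}(\beta a_0+P(a_0)a_1)$, where $\deg P\le \ell$ and $(\beta,P)\neq(0,0)$. If $P=0$ the function is unbiased. Otherwise it is unbiased for every fixed $a_0$ that is not a root of $P$.
\end{proof}

\subsubsection{Restrictions and Bounded Independence}

The next theorem is a multi-output form of the multi-switching lemmas of H{\aa}stad~\cite{Has14} and Rossman~\cite{Ros17}.

\begin{theorem}[{\cite[Lemma 14]{WKST19}}]\label{thm:switch}
Let $F$ be computed by a depth-$d$ circuit of total size $S'$ with $m$ outputs. For all $T,t\in\mathbb N$ and for $p=1/(m^{1/T}\cdot O(\log S')^{d-1})$,
\[
\Pr_{\rho\gets\cR_p}[F|_\rho\notin\LF(2t,T)]\le S'2^{-t}.
\]
\end{theorem}

The same bound holds for every smaller $p$, since restrictions compose. We also need the following sharpening of the results of Braverman~\cite{Bra10} and Tal~\cite{Tal17}.

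\begin{theorem}[\cite{HS19}]\label{thm:hs}
Circuits of depth $d$ and size $S'$ are $\eps$-fooled by every distribution that is $(\log S')^{O(d)}\log(1/\eps)$-wise independent.
\end{theorem}

\begin{theorem}[\cite{Baz09}]\label{thm:sandwich}
Suppose that every $t$-wise independent distribution $\eps$-fools a Boolean function $A$. Then there are real polynomials $P_-\le A\le P_+$ of degree at most $t$ such that $\Ex[P_+-A]\le\eps$ and $\Ex[A-P_-]\le\eps$ under the uniform distribution.
\end{theorem}

The last fact is the small-set expansion theorem, a consequence of hypercontractivity.

\begin{theorem}[{\cite[Chapter 9]{OD14}}]\label{thm:sse}
Let a subset of $\zo^n$ have density $\mu$, and let $\mu_\rho$ be its density in the subcube $\rho$. Then $\Ex_{\rho\gets\cR_p}[\mu_\rho^2]\le\mu^{2/(2-p)}\le\mu^{1+p/2}$.
\end{theorem}

\section{Rate-One Non-Malleable Codes for Small-Depth Circuits}

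Throughout this section, $C$ is a sufficiently large absolute constant, $d\ge1$, $S\ge k\ge4$, and $\Lambda$ is a power of two with
\begin{equation}\label{eq:lambda}
(\log S)^{Cd}\le\Lambda\le k^{1/C}.
\end{equation}
In particular $\Lambda$ exceeds $\log(kS)$ by as large a constant factor as we wish, and we use this without comment. Let $F\in\AC_d(S)$ have at most $2k$ outputs. Theorem~\ref{thm:switch}, with $T=\Lambda$ and $t=2q$, gives
\begin{equation}\label{eq:switch}
\Pr_{\rho\gets\cR_{1/\Lambda}}[F|_\rho\notin\LF(4q,\Lambda)]\le2^{-q}\qquad\text{for every integer }q\ge\Lambda .
\end{equation}

\subsection{Reducing Small-Depth Circuits to Leaky Forests}

Let $\Share_b(u)$ replace each bit of $u$ by a \emph{group} of $b$ random bits, uniform subject to having that bit as their parity.

\begin{lemma}\label{lem:share}
Let $b=\Lambda^2$, $q\ge\Lambda$ and $\ell\le k$. Let $F\in\AC_d(S)$ have $b\ell$ inputs and at most $2k$ outputs. There is a random function $\Phi$ on $\zo^\ell$ such that
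\begin{enumerate}
\item for every $u$, $\Phi(u)$ has the same distribution as $F(\Share_b(u))$;
\item $\Pr[\Phi\notin\LF(9q,\Lambda)]\le2^{1-q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw $\rho\gets\cR_{1/\Lambda}$, and call a group \emph{dead} if it has no live variable. The \emph{pivot} of a group is its first live variable, or its first variable if the group is dead. Give every non-pivot variable its value under $\rho$ if it has one, and a fresh uniform value otherwise. Define $\Phi(u)$ by setting the pivots so that group $i$ has parity $u_i$, and applying $F$. The pivots depend only on the set of live variables. Given that set, the other variables are uniform. This proves the first item.

Each group is dead with probability at most $\eu^{-\Lambda}$, independently. So there are $q$ or more dead groups with probability at most $(k\eu^{-\Lambda})^q\le2^{-q}$. Now condition on a set of live variables with fewer than $q$ dead groups. Flipping any fixed subset of the dead pivots preserves the conditional distribution of $\rho$, and there are at most $2^q$ subsets. Apply~\eqref{eq:switch} with $2q$ in place of $q$. The probability that there are fewer than $q$ dead groups and some flipped restriction $\rho'$ has $F|_{\rho'}\notin\LF(8q,\Lambda)$ is at most $2^q2^{-2q}$.

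Suppose that neither failure occurs. To compute $\Phi(u)$, first query $u_i$ for all dead groups $i$, which determines $\rho'$. Then run the leaky forest for $F|_{\rho'}$. Each of its variables is a constant or a literal of $u$.
\end{proof}

\subsection{Reducing Forests to Split State}

The next lemma provides the code that protects the key.

\begin{lemma}\label{lem:key}
Let $\Lambda\le Q\le k/\Lambda^{23}$ and $1\le\lambda\le Q$ be integers. There is an explicit, efficient coding scheme $(\E_1,\D_1)$ for $\lambda$-bit strings, of length at most $\Lambda^{23}Q$, with the following properties.
\begin{enumerate}
\item For every $s$, the distribution $\E_1(s)$ is $Q$-wise independent.
\item For every forest $G$ of depth $\Lambda^3$, every subcube $\alpha$ and every $s'\in\zo^\lambda$, the probability
\[
\Pr_{w\gets\E_1(s)}[\,w\in\alpha\ \text{and}\ \D_1(G(w))=s'\,]
\]
varies by at most $2^{-Q}$ as $s$ ranges over $\zo^\lambda\setminus\{s'\}$.
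\end{enumerate}
\end{lemma}

We first show that split-state security survives intersection with a rectangle.

\begin{lemma}\label{lem:rect}
Let $(\E',\D')$ be a split-state non-malleable code with error $\eps<1/2$. For all sets $A_1,A_2$, all functions $f_1,f_2$ and every message $s'$, the probability
\[
\Pr_{(L,R)\gets\E'(s)}[\,L\in A_1,\ R\in A_2,\ \D'(f_1(L),f_2(R))=s'\,]
\]
varies by at most $24\eps$ over the messages $s\ne s'$.
\end{lemma}
\begin{proof}
Call a function of $(L,R)$ \emph{$\eta$-stable} if its expectation varies by at most $\eta$ over $s\ne s'$. Let $I(x,y)=\one[\D'(x,y)=s']$. By non-malleability, $I(f_1(L),f_2(R))$ is $2\eps$-stable for all $f_1,f_2$. Choose any $x_0,y_0$ and put
\[
\partial(x,y)=I(x,y)-I(x,y_0)-I(x_0,y)+I(x_0,y_0).
\]

We claim that $\partial$ is not identically zero. Otherwise the Boolean function $I$ is the sum of a function of $x$ and a function of $y$, and so it depends on only one of them, say $x$. It is not constant. Hence some tampering of the left half always flips the value of $I$. This tampering turns every message $s\neq s'$ into $s'$, so its simulator outputs $s'$ with probability at least $1-\eps$. But it never turns $s'$ into $s'$, which contradicts $\eps<1/2$.

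Let $f_1'$ equal $f_1$ on $A_1$ and $x_0$ elsewhere. Let $f_2'$ equal $f_2$ on $A_2$ and $y_0$ elsewhere. Since $\partial$ vanishes when $x=x_0$ or $y=y_0$,
\[
\one_{A_1}(L)\one_{A_2}(R)\,\partial(f_1(L),f_2(R))=\partial(f'_1(L),f'_2(R)).
\]
The right side is $6\eps$-stable. Take $f_1,f_2$ to be constants at which $\partial$ is a nonzero integer. This shows that the indicator of every rectangle is $6\eps$-stable. For general $f_1,f_2$, the function $\one_{A_1}\one_{A_2}I(f_1,f_2)$ differs from the left side by a signed sum of three indicators of rectangles. It is therefore $24\eps$-stable.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:key}}

Put $T=\Lambda^3$, $\theta=2Q$, $\ell=\Lambda^4Q$, $b'=\Lambda^{10}$ and $N=\Lambda^{18}$. Pad $s$ to $O(\Lambda\theta)$ bits and apply Theorem~\ref{thm:li}, so that the error is at most $2^{-\Lambda\theta}$. The decoder drops the padding. Encode the two halves independently by Lemma~\ref{lem:rpe} with $t=\theta T$. Each now has $O(\Lambda^3Q\log k)$ bits, and we append uniform bits to reach length $\ell$. The result $(\E',\D')$ is still a split-state non-malleable code with error $2^{-\Lambda\theta}$, because the extra encoding acts on each half separately. The scheme $(\E_1,\D_1)$ is given in Figure~\ref{fig:key}.

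\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}\small
$\E_1(s)$:
\begin{enumerate}
\item Draw $(L,R)\gets\E'(s)$ and a uniform $z\in[N]^\ell$.
\item Let $Z$ encode $z$ by Lemma~\ref{lem:rpe} with $t=\theta T$.
\item Let $X$ be an $\ell\times N$ array with $X_{i,z_i}=L_i$ and all other entries uniform.
\item Let $Y\gets\Share_{b'}(R)$. Output $w=(Z,X,Y)$.
\end{enumerate}
$\D_1(\tilde Z,\tilde X,\tilde Y)$:
\begin{enumerate}
\item Decode $\tilde Z$ to $\tilde z$, and let $\tilde L_i=\tilde X_{i,\tilde z_i}$.
\item Let $\tilde R$ list the parities of the groups of $\tilde Y$. Output $\D'(\tilde L,\tilde R)$.
\end{enumerate}
\end{minipage}}
\caption{The code for the key.}\label{fig:key}
\end{figure}

Correctness is clear. We have $|Z|=O(\ell\log\Lambda\log k)\le\Lambda^6Q$, and so $|w|=|Z|+\ell N+\ell b'\le\Lambda^{23}Q$. Condition on $z$ and on the codeword from Theorem~\ref{thm:li}. Then $Z$, $X$ and $Y$ are independent, and each of them is $\theta T$-wise independent. Hence
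\begin{equation}\label{eq:windep}
w\text{ is $\theta T$-wise independent for every fixed $s$ and $z$.}
\end{equation}
This gives the first property.

For the second, fix $G$, $\alpha$ and $s'$, and let $(\tilde Z,\tilde X,\tilde Y)=G(w)$. Alice computes $\tilde L$ by running the trees for $\tilde Z$ and then the $\ell$ trees for the entries $\tilde X_{i,\tilde z_i}$. She makes at most $(|Z|+\ell)T\le\Lambda^9\theta$ queries to $w$. Bob computes $\tilde R$ by running all the trees for $\tilde Y$. He makes at most $b'\ell T=\Lambda^{17}Q$ queries. For the analysis, \emph{mark} one share in each group of $Y$, uniformly and independently of everything else. Call the entries $X_{i,z_i}$ \emph{hidden}.

\begin{claim}\label{cl:hits}
For every $s$, except with probability $2^{1-\theta}$, Alice reads fewer than $\theta$ marked shares and Bob reads fewer than $\theta$ hidden entries.
\end{claim}
\begin{proof}
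The marks are independent of $w$. So Alice reads $\theta$ of them with probability at most $\binom{\Lambda^9\theta}{\theta}(b')^{-\theta}\le(\eu/\Lambda)^\theta\le2^{-\theta}$.

Index Bob's queries by pairs consisting of a tree and a step of that tree, and fix $\theta$ such pairs. The positions that they query are found by running at most $\theta$ trees, which takes at most $\theta T$ queries. By~\eqref{eq:windep}, these positions are independent of $z$. Distinct hidden entries lie in distinct rows, so the positions are $\theta$ distinct hidden entries with probability at most $N^{-\theta}$. A union bound gives $\binom{\Lambda^{17}Q}{\theta}N^{-\theta}\le2^{-\theta}$.
\end{proof}

Let $\omega$ consist of $z$, $Z$, the entries of $X$ that are not hidden, the marks, and the unmarked shares. Then $\omega$ is independent of $(L,R)$, and its distribution does not depend on $s$. Fix $\omega$. Every bit of $w$ is now a constant, a bit of $L$, or a literal of $R$. In particular, $w\in\alpha$ defines a rectangle in $(L,R)$.

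Let $\pi_L$ and $\pi_R$ be partial assignments to $L$ and $R$, each with fewer than $\theta$ entries. Consider the event that $w\in\alpha$, that the bits of $R$ read by Alice are exactly $\pi_R$, and that the bits of $L$ read by Bob are exactly $\pi_L$. This event is a rectangle. The condition on $L$ is that it satisfies its part of $\alpha$, that it agrees with $\pi_L$, and that Alice, when her queries to $R$ are answered from $\pi_R$, asks for exactly the bits in $\pi_R$. The condition on $R$ is symmetric. On this rectangle $\tilde L$ is a function of $L$ and $\tilde R$ is a function of $R$, so Lemma~\ref{lem:rect} applies.

There are at most $(2\ell+1)^{2\theta}$ such rectangles. They are disjoint, and they cover the event $w\in\alpha$ apart from the failure in Claim~\ref{cl:hits}. Averaging over $\omega$, the probability in the lemma varies by at most
\[
24\cdot2^{-\Lambda\theta}(2\ell+1)^{2\theta}+2^{1-\theta}\le2^{-Q}.\tag*{$\square$}
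\]

\subsection{Small-Depth Circuits Output Few Codewords}

\begin{lemma}\label{lem:list}
Let $\cC\subseteq\zo^\ell$ have relative distance at least $\gamma\in(0,1]$, and let $q,T\ge1$ be integers. Suppose that $F\colon\zo^n\to\zo^\ell$ satisfies $\Pr_{\rho\gets\cR_p}[F|_\rho\notin\LF(4q,T)]\le2^{-q}$. Then there is a set $\cL\subseteq\cC$ of size at most $2^{144qT/(p\gamma)}$ such that, for uniform $U$,
\[
\Pr[F(U)\in\cC\setminus\cL]\le3\cdot2^{-q}.
\]
\end{lemma}

Put $J=4q$ and $p'=\gamma/(12T)$. For a function $G$, let $\nu(G)$ be the number of words of $\cC$ in its range.

\begin{claim}\label{cl:few}
If $G\in\LF(J,T)$, then $\Pr_{\rho\gets\cR_{p'}}[\nu(G|_\rho)\ge2^J]\le2^{-q}$.
\end{claim}
\begin{proof}
Let $I$ be a list of $t=\lceil2J/\gamma\rceil\le3J/\gamma$ independent uniform output positions. For fixed $I$, the projection $G_I$ is computed by a single decision tree of depth at most $J+tT$ that never repeats a query. A leaf at depth $j$ is consistent with $\rho$ with probability $2^{-j}(1+p')^j$, and the numbers $2^{-j}$ sum to one over the leaves. So the expected size of the range of $G_I|_\rho$ is at most
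\[
(1+p')^{J+tT}\le\eu^{J/3}\le2^{J/2}.
\]
On the other hand, any $2^J$ distinct codewords have distinct projections to $I$, except with probability $\frac12 4^J\eu^{-\gamma t}\le\frac12$. Therefore $\frac12\,2^J\Pr[\nu(G|_\rho)\ge2^J]\le2^{J/2}$. The probability is thus at most $2^{1-2q}\le2^{-q}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Let $\pi=pp'$ and $\rho\gets\cR_\pi$. By the hypothesis and Claim~\ref{cl:few}, $\nu(F|_\rho)<2^J$ except with probability $2\cdot2^{-q}$. Let $\mu(z)$ be the density of $F^{-1}(z)$, and let $\mu_\rho(z)$ be its density in $\rho$. Put $\tau=2^{-12q/\pi}$ and $\cL=\{z\in\cC:\mu(z)\ge\tau\}$. Then $|\cL|\le1/\tau$, which is the stated bound. By Theorem~\ref{thm:sse},
\[
\Ex_\rho\sum_{z\in\cC\setminus\cL}\mu_\rho(z)^2\le\sum_{z\in\cC\setminus\cL}\mu(z)^{1+\pi/2}\le\tau^{\pi/2}=2^{-6q}.
\]
When $\nu(F|_\rho)<2^J$, fewer than $2^J$ of the numbers $\mu_\rho(z)$, $z\in\cC$, are nonzero. The Cauchy--Schwarz and Jensen inequalities now give
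\[
\Pr[F(U)\in\cC\setminus\cL]=\Ex_\rho\sum_{z\in\cC\setminus\cL}\mu_\rho(z)\le2\cdot2^{-q}+\big(2^J2^{-6q}\big)^{1/2}=3\cdot2^{-q}.\qedhere
\]
\end{proof}

\subsection{Detecting Tampering Outside a Short List}\label{sec:detect}

\paragraph{Parameters.} Set
\[
\kappa=\lfloor k/\Lambda^{130}\rfloor,\qquad q=\Lambda^{11}\kappa,\qquad B=\Lambda^{30}\kappa,\qquad Q=\Lambda^{32}\kappa,\qquad\delta=\Lambda^{-8},\qquad b=\Lambda^2 .
\]
By~\eqref{eq:lambda}, $\kappa\ge\Lambda$. Let $K$ be a multiple of $B$ in $[k/\Lambda^2,2k/\Lambda^2]$, and use it to define $(\E_0,\D_0)$. The length $n_0$ of $\E_0(m)$ is a multiple of $B$, and $k\le n_0\le k+6k/\Lambda^2$. We write $y\in\zo^{n_0}$ as a sequence of $B$-bit \emph{blocks} $y_j$.

\paragraph{Parity checks.} Let $H_0$ be the map of Lemma~\ref{lem:sys} for $(\ell,t)=(B,\delta B)$, and let $H_1$ be the map for $(\ell,t)=(n_0,\delta n_0)$. Let $M$ be the power of two in $[k/\Lambda^7,2k/\Lambda^7)$. Define $Hy\in\zo^M$ to consist of all the strings $H_0y_j$, then $H_1y$, then zeros. There is room, since the checks take $O(\delta k\log k)$ bits. Let $I_j\subseteq[M]$ be the positions of $H_0y_j$, so that $|I_j|\le B/\Lambda^7$. The code $\cC_0=\{(a,H_0a):a\in\zo^B\}$ has relative distance at least $\delta/2$.

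Let $\hat y$ be $(y,Hy)$, padded with zeros to the next power of two, which is at most $4k$. The map $y\mapsto\hat y$ is linear. Because of $H_1$, its relative distance is at least $\delta/4$.

\paragraph{Keys.} A key is a triple $(h,r,a)$. Here $h\colon[M]\to[M]$ is a polynomial of degree less than $2\kappa$ over $\F_M$, whose elements we identify with $[M]$. The entry $r$ is a list of $\Lambda^9\kappa$ positions of $\hat y$, and $a$ is a string of $\Lambda^9\kappa$ bits. Keys correspond exactly to the strings of some length $\lambda\le\Lambda^{10}\kappa$. Let $(\E_1,\D_1)$ be the scheme of Lemma~\ref{lem:key} for this $\lambda$ and $Q$. Its length is at most $\Lambda^{55}\kappa\le M$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}\small
$\E(m)$:
\begin{enumerate}
\item Draw the data $y\gets\E_0(m)$.
\item Draw $h$ and $r$ uniformly. Let $s=(h,r,\hat y_r)$ and $w\gets\E_1(s)$.
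\item Draw a uniform $v\in\zo^M$. Let $\sigma_i=(Hy)_i\oplus v_{h(i)}$ for $i\in[M]$.
\item Let $u=(v,\sigma,w)$, and draw the tag $x\gets\Share_b(u)$. Output $(y,x)$.
\end{enumerate}
$\D(\tilde y,\tilde x)$:
\begin{enumerate}
\item Take the parities of the groups of $\tilde x$ to get $(\tilde v,\tilde\sigma,\tilde w)$.
\item Let $\tilde s=\D_1(\tilde w)$. If $\tilde s=\bot$, output $\bot$. Otherwise write $\tilde s=(\tilde h,\tilde r,\tilde a)$.
\item Check that $(H\tilde y)_i=\tilde\sigma_i\oplus\tilde v_{\tilde h(i)}$ for all $i\in[M]$, and that $(\widehat{\tilde y})_{\tilde r}=\tilde a$.
\item If both checks pass, \emph{accept} and output $\D_0(\tilde y)$. Otherwise output $\bot$.
\end{enumerate}
\end{minipage}}
\caption{The rate-one code.}\label{fig:main}
\end{figure}

The code is given in Figure~\ref{fig:main}. It is correct and efficient, and it depends only on $k$ and $\Lambda$. The tag has length $n_1\le3bM\le6k/\Lambda^5$, so the total length is $n=n_0+n_1\le(1+1/\Lambda)k$.

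Call a distribution $\cY$ on $\zo^{n_0}$ \emph{admissible} if it is $k2^{-K}$-biased. The uniform distribution $\cU$ is admissible, and so is every $\E_0(m)$, by Lemma~\ref{lem:bias}. Given $f$, the \emph{experiment on $\cY$} draws $y\gets\cY$, computes the tag $x$ by steps 2--4 of the encoder, and runs the decoder on $(\tilde y,\tilde x)=f(y,x)$.

\begin{lemma}\label{lem:detect}
For every $f\colon\zo^n\to\zo^n$ in $\AC_d(S)$ there is a set $\cL\subseteq\zo^{n_0}$ of size at most $2^{2k/\Lambda^6}$ such that, in the experiment on any admissible $\cY$,
\[
\Pr[\,\text{the decoder accepts},\ \tilde y\ne y,\ \tilde y\notin\cL\,]\le7k\cdot2^{-\kappa}.
\]
\end{lemma}

The following property of admissible distributions is used here and again in Section~\ref{sec:together}.

\begin{lemma}\label{lem:fool}
Let $\cY$ be admissible, let $A$ be a circuit of depth $d+3$ and size $20kS$, and let $V\subseteq\F_2^{n_0}$ be an affine subspace. Then
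\[
\big|\Ex_{\cY}[A\one_V]-\Ex_{\cU}[A\one_V]\big|\le\eps_1:=2^{1-2k/\Lambda^4}.
\]
\end{lemma}
\begin{proof}
Let $t=\lceil2k/\Lambda^4\rceil$. By~\eqref{eq:lambda} and Theorems~\ref{thm:hs} and~\ref{thm:sandwich}, $A$ has sandwiching polynomials $P_\pm$ with error $2^{-t}$ and degree at most $\Lambda t\le3k/\Lambda^3$. Since $\Ex_\cU|P_\pm|\le2$, each Fourier coefficient of $P_\pm$ is at most $2$ in absolute value. So the Fourier $\ell_1$-norm of $P_\pm$ is at most $2(n_0+1)^{\Lambda t}\le2^{k/(2\Lambda^2)}$. The function $\one_V$ has Fourier $\ell_1$-norm one, so the same bound holds for $P_\pm\one_V$. Hence $\cY$ fools $P_\pm\one_V$ with error $k2^{-K}2^{k/(2\Lambda^2)}\le2^{-t}$, and
\[
\Ex_\cY[A\one_V]\le\Ex_\cY[P_+\one_V]\le\Ex_\cU[P_+\one_V]+2^{-t}\le\Ex_\cU[A\one_V]+2^{1-t}.
\]
The lower bound follows in the same way from $P_-$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:detect}}

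\paragraph{The list.} For a block $j$ and a hash function $h'$, define the following function of the $n$-bit input to $f$:
\[
F_{j,h'}=\Big(\tilde y_j,\ \big(\tilde\sigma_i\oplus\tilde v_{h'(i)}\big)_{i\in I_j}\Big).
\]
Each of its bits is a parity of at most $2b$ outputs of $f$. Altogether it is determined by at most $B+2b|I_j|\le2B$ outputs of $f$. By~\eqref{eq:switch}, it satisfies the hypothesis of Lemma~\ref{lem:list} with $p=1/\Lambda$ and $T=2\Lambda^3$. Apply that lemma to $\cC_0$, with $\gamma=\delta/2$, to get a list of size at most $2^{576\Lambda^{12}q}$.

Let $\cL_j\subseteq\zo^B$ consist of the first $B$ bits of all the words in these lists, over all $h'$. There are at most $2^\lambda$ choices of $h'$, so $|\cL_j|\le2^{\Lambda^{13}q}=2^{B/\Lambda^6}$. Put $\cL=\prod_j\cL_j$. This set depends only on $f$, and $|\cL|\le2^{2k/\Lambda^6}$. Define the event
\[
A_{j,h'}:\qquad F_{j,h'}\in\cC_0\quad\text{and}\quad\tilde y_j\notin\cL_j .
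\]
On a uniform input to $f$, it has probability at most $3\cdot2^{-q}$.

\paragraph{The real and ideal experiments.} For each $y$, let $\Phi$ be the random function that Lemma~\ref{lem:share} provides for $f(y,\cdot)$. Given $y$, we draw $\Phi$ independently of $s$ and $u$, and we generate the tampered word as $\Phi(u)$. This does not change the joint distribution of $(y,s,u,\tilde y,\tilde x)$. Call $\Phi$ \emph{good} if it lies in $\LF(9q,\Lambda)$, and fix a representation of each good $\Phi$. Recall that $\Phi$ is good except with probability $2^{1-q}$.

We call this the \emph{real} experiment. The \emph{ideal} experiment is the same, except that $\sigma$ is uniform and independent of everything else. Probabilities refer to the real experiment unless we say otherwise.

We begin with the case in which the key is unchanged.

\begin{claim}\label{cl:same}
$\Pr[\,\text{the decoder accepts},\ \tilde s=s,\ \tilde y\ne y\,]\le2^{-\kappa}$.
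\end{claim}
\begin{proof}
Fix $y$, $h$, $v$ and a good $\Phi$. Then $\sigma$ is fixed, $r$ is still uniform, and the tampered word is a function of $w$. Let $\Gamma(w)$ be the set of positions at which $\hat y$ differs from the zero-padded string $(\tilde y,(\tilde\sigma_i\oplus\tilde v_{h(i)})_{i\in[M]})$. If the event in the claim occurs, this string equals $\widehat{\tilde y}$. So $\Gamma(w)$ has density at least $\delta/4$, and it contains no entry of $r$.

Draw an independent copy $r'$ of $r$. Let $W$ be the event that $\Gamma(w)$ contains no entry of $r$ and at least $\Lambda\kappa/8$ entries of $r'$. When $\Gamma(w)$ has density at least $\delta/4$, it contains at least $\Lambda\kappa/4$ entries of $r'$ in expectation. By a Chernoff bound, the event in the claim therefore has probability at most $2\Pr[W]$.

For fixed $r$ and $r'$, the event $W$ is decided by a tree on $w$ of depth at most $9q+2\Lambda^9\kappa\cdot2b\Lambda\le Q$. By the first property in Lemma~\ref{lem:key}, $\Pr[W]$ is unchanged if we replace $w$ with a uniform string independent of $(r,r')$. Fix that string. Swapping the $i$th entries of $r$ and $r'$ with probability $1/2$, independently for each $i$, preserves their distribution. For $W$ to hold, at least $\Lambda\kappa/8$ of the pairs must have exactly one entry in $\Gamma(w)$, and in all such pairs that entry must land in $r'$. So $\Pr[W]\le2^{-\Lambda\kappa/8}$. The total is at most $2^{1-q}+2^{1-\Lambda\kappa/8}\le2^{-\kappa}$.
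\end{proof}

For a changed key, we first bound the events $A_{j,h'}$ in the ideal experiment.

\begin{claim}\label{cl:ideal}
For all $j$ and $h'$, $\Pr_{\mathrm{ideal}}[A_{j,h'}]\le6\cdot2^{-q}$.
\end{claim}
\begin{proof}
Fix $y$ and a good $\Phi$. The event is decided by a tree on $u$ of depth at most $9q+2B\Lambda\le Q$, and in the ideal experiment $u$ is $Q$-wise independent. So replacing $u$ with a uniform string changes the overall probability by at most $2^{1-q}$, which accounts for $\Phi$ not being good. After this replacement the tampered word is distributed as $f(y,x)$, with $x$ uniform and independent of $y$.

For fixed $x$, the event is a disjoint union of at most $2^{2B}$ conjunctions of outputs of $f(\cdot,x)$ and their negations. By Lemma~\ref{lem:fool}, replacing $y$ with a uniform string changes its probability by at most $2^{2B}\eps_1\le2^{-q}$. The input to $f$ is now uniform, and the probability is at most $3\cdot2^{-q}$.
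\end{proof}

\paragraph{Collisions.} Label each position of $(v,\sigma)$ by an element of $[M]$, as follows. The position of $v_i$ has label $i$, and the position of $\sigma_i$ has label $h(i)$. For a set $P$ of positions, let $\col(P)$ be $|P|$ minus the number of distinct labels in $P$. Adding a position to $P$ increases $\col(P)$ by zero or one.

Fix a block $j$. Given $s$ and a good $\Phi$, consider the following algorithm, which queries $u$.
\begin{description}
\item[Stage 1.] Run the common tree of $\Phi$, and then the trees for the $b|w|$ outputs that determine $\tilde w$. Compute $\tilde s$. If $\tilde s\in\{s,\bot\}$, output $0$.
\item[Stage 2.] Run the trees for the at most $2B$ outputs that determine $F_{j,\tilde h}$. Output $1$ if $A_{j,\tilde h}$ holds, and $0$ otherwise.
\item[Abort rule.] As soon as the set $P$ of positions queried in $(v,\sigma)$ has $\col(P)=\kappa$, abort and output $1$.
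\end{description}

\begin{claim}\label{cl:abort}
For every $y$ and every good $\Phi$, the algorithm aborts in the ideal experiment with probability at most $4\cdot4^{-\kappa}$.
\end{claim}
\begin{proof}
Fix $v$, $\sigma$ and $r$ as well. In the ideal experiment $h$ is still uniform, the key $s$ is a function of $h$, and all the trees are now trees on $w$. We let the algorithm run without the abort rule, and we bound the probability that its queries reach $\col(P)\ge\kappa$.

Order the positions with $v$ before $\sigma$. Call a set of $\kappa$ pairs of positions $(p_i,p_i')$ \emph{proper} if the $p_i$ are distinct positions of $\sigma$ and each $p'_i$ precedes $p_i$. Say that it \emph{collides} if the two positions in each pair have the same label. The number $\col(P)$ counts the elements of $P$ that share their label with an earlier element of $P$, and all such elements lie in $\sigma$. So if $\col(P)\ge\kappa$, some proper set of pairs from $P$ collides. A fixed proper set involves at most $2\kappa$ values of $h$, and these are independent and uniform. Revealing them in order shows that the set collides with probability $M^{-\kappa}$.

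A \emph{slot} names a query of the algorithm. It consists of a tree and a step of that tree, where the tree is the common tree, the $i$th tree of Stage 1, or the $i$th tree of Stage 2, for some $i$. The number of slots is at most
\[
9q+b|w|\Lambda+2B\Lambda\le\Lambda^{59}\kappa .
\]
Fix a set $W$ of $\kappa$ ordered pairs of slots. Let $E_W$ be the event that the algorithm makes all the queries named in $W$, and that the queried pairs of positions form a proper set that collides. We show that $\Pr[E_W]\le3M^{-\kappa}$.

Suppose first that all the slots in $W$ belong to Stage 1. Their positions are found by running the common tree and at most $2\kappa$ other trees. This takes at most $9q+2\kappa\Lambda\le10q\le Q$ queries to $w$. By the first property in Lemma~\ref{lem:key}, these positions are independent of $h$. Hence $\Pr[E_W]\le M^{-\kappa}$.

Now suppose that some slot in $W$ belongs to Stage 2, so that $E_W$ implies $\tilde s\notin\{s,\bot\}$. For each key $s'$, let $\mathcal T_{s'}$ be the decision tree on $w$ that runs the common tree and then the trees named in $W$, choosing those of Stage 2 as if $\tilde s=s'$. Its depth is at most $10q$. Each leaf of $\mathcal T_{s'}$ is a subcube $\alpha$, and $(s',\alpha)$ determines the positions named in $W$. The subcube $\alpha$ lies within one leaf of the common tree, so on $\alpha$ the string $\tilde w$ is computed by a forest of depth $b\Lambda=\Lambda^3$. Fix two distinct keys $s_0,s_1$, and put
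\[
\mu(s',\alpha)=\sum_{i\in\{0,1\}}\ \Pr_{w\gets\E_1(s_i)}[\,w\in\alpha,\ \tilde s=s'\,].
\]
The sum of $\mu(s',\alpha)$ over all $s'$ and all leaves $\alpha$ of $\mathcal T_{s'}$ is at most $2$. At least one of $s_0,s_1$ differs from $s'$. So the second property in Lemma~\ref{lem:key} shows that, for every $s\ne s'$,
\[
\Pr_{w\gets\E_1(s)}[\,w\in\alpha,\ \tilde s=s'\,]\le\mu(s',\alpha)+2^{-Q}.
\]
The right side does not depend on $h$. Averaging over $h$ gives
\[
\Pr[E_W]\le\sum_{s',\alpha}\big(\mu(s',\alpha)+2^{-Q}\big)M^{-\kappa}\le\big(2+2^{\lambda+10q-Q}\big)M^{-\kappa}\le3M^{-\kappa}.
\]

Finally, $M\ge\Lambda^{123}\kappa$. A union bound over $W$ bounds the probability of aborting by
\[
3\binom{\Lambda^{118}\kappa^2}{\kappa}M^{-\kappa}\le3\,(\eu/\Lambda^5)^\kappa\le4\cdot4^{-\kappa}.\qedhere
\]
\end{proof}

We now return to the real experiment.

\begin{claim}\label{cl:real}
For every $j$, $\Pr[\,\tilde s\notin\{s,\bot\}\ \text{and}\ A_{j,\tilde h}\,]\le6\cdot2^{-\kappa}$.
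\end{claim}
\begin{proof}
If $\Phi$ is good and the event occurs, the algorithm outputs $1$. The tuple $(y,\Phi,s,w)$ has the same distribution in the two experiments. Fix it, with $\Phi$ good. The algorithm is then a decision tree on $(v,\sigma)$.

Consider a leaf of this tree at which the queried set is $P$. By the abort rule, $\col(P)\le\kappa$. In the ideal experiment the leaf has probability $2^{-|P|}$. In the real experiment $v$ is uniform, and a position with label $i$ holds $v_i$ plus a fixed bit. So the leaf has probability at most $2^{-(|P|-\col(P))}\le2^\kappa2^{-|P|}$.

It follows that the real probability of output $1$ is at most $2^\kappa$ times the ideal one. Output $1$ requires that the algorithm aborts or that $A_{j,h'}$ holds for some $h'$. By Claims~\ref{cl:ideal} and~\ref{cl:abort}, the probability in the claim is at most
\[
2^{1-q}+2^\kappa\big(4\cdot4^{-\kappa}+2^\lambda\cdot6\cdot2^{-q}\big)\le6\cdot2^{-\kappa}.\qedhere
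\]
\end{proof}

To finish, suppose that the decoder accepts, $\tilde y\ne y$ and $\tilde y\notin\cL$. Then $\tilde s\ne\bot$, and $F_{j,\tilde h}\in\cC_0$ for every $j$. Also $\tilde y_j\notin\cL_j$ for some $j$, so $A_{j,\tilde h}$ holds for that $j$. If $\tilde s=s$, the event of Claim~\ref{cl:same} has occurred. Otherwise the event of Claim~\ref{cl:real} has occurred for one of the at most $k$ blocks. The total probability is at most $(1+6k)2^{-\kappa}$. \hfill$\square$

\subsection{Putting It All Together}\label{sec:together}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let $d\ge1$ and $S\ge k\ge4$, and let $\Lambda$ be a power of two with $(\log S)^{Cd}\le\Lambda\le k^{1/C}$. The scheme of Figure~\ref{fig:main} encodes $k$-bit messages into $n\le(1+1/\Lambda)k$ bits, runs in time polynomial in $k$, and is non-malleable against $\AC_d(S)$ with error at most $2^{-k/\Lambda^{C}}$.
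\end{theorem}
\begin{proof}
Only non-malleability remains to be shown. Fix $f\in\AC_d(S)$, and let $\cL$ be given by Lemma~\ref{lem:detect}. Define the outcome of the experiment on $\cY$ by
\[
O(\cY)=\begin{cases}\bot&\text{if the decoder does not accept,}\\ \same&\text{if it accepts and }\tilde y=y,\\ \D_0(\tilde y)&\text{otherwise.}\end{cases}
\]
Replacing $\same$ by $m$ in $O(\E_0(m))$ gives exactly $\D(f(\E(m)))$. We take $\Sim_f=O(\cU)$. It suffices to bound $\Delta(O(\cY),O(\cU))$ for admissible $\cY$.

Let $O'$ be obtained from $O$ by changing the outcome to $\bot$ whenever $\tilde y\notin\cL\cup\{y\}$. By Lemma~\ref{lem:detect}, $O$ and $O'$ differ with probability at most $7k2^{-\kappa}$, both on $\cY$ and on $\cU$.

Fix all the coins used in steps 2--4 of the encoder. They are independent of $y$. The tag now depends on $y$ only through the linear function $\phi(y)=(Hy,\hat y_r)$, which has $M+\Lambda^9\kappa$ output bits. Write $x_t$ for the tag when $\phi(y)=t$. For $x'\in\zo^{n_1}$, let $\Acc(x')$ be the set of $y'$ such that the decoder accepts $(y',x')$. Both checks of the decoder are affine conditions on $y'$, so $\Acc(x')$ is empty or is an affine subspace.

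The set of $y$ for which $O'\ne\bot$ is the disjoint union, over all $t$ and $x'$, of the sets
\begin{align*}
&\{y:\ \phi(y)=t,\ \ y\in\Acc(x'),\ \ f(y,x_t)=(y,x')\},\\
&\{y:\ \phi(y)=t,\ \ y\ne z,\ \ f(y,x_t)=(z,x')\}\qquad\text{for }z\in\cL\cap\Acc(x').
\end{align*}
The outcome $O'$ is constant on each of these sets. Each nonempty one is the intersection of an affine subspace with a set recognized by a circuit of depth $d+3$ and size at most $20kS$. By Lemma~\ref{lem:fool}, its probabilities under $\cY$ and $\cU$ differ by at most $\eps_1$. The number of sets is at most
\[
2^{M+\Lambda^9\kappa+n_1}(|\cL|+1)\le2^{k/\Lambda^4}.
\]
Summing over the sets and averaging over the coins, we get $\Delta(O'(\cY),O'(\cU))\le2^{k/\Lambda^4}\eps_1=2^{1-k/\Lambda^4}$. Therefore
\[
\Delta(O(\cY),O(\cU))\le14k\,2^{-\kappa}+2^{1-k/\Lambda^4}\le2^{-\kappa/2}\le2^{-k/\Lambda^{131}}.\qedhere
\]
\end{proof}

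The two theorems of the introduction follow by choosing $\Lambda$. In both cases $k$ is sufficiently large.

\begin{proof}[Proof of Theorem~\ref{thm:informal}]
Let $\Lambda$ be the largest power of two not exceeding $k^{\gamma/C}$, and let $c=\gamma/(2C^2)$. For $d\le c\log k/\log\log k$ and $S=2^{k^{c/d}}$, we have $S\ge k$ and $(\log S)^{Cd}=k^{\gamma/(2C)}\le\Lambda$. Theorem~\ref{thm:main} gives $n-k\le k/\Lambda\le k^{1-c}$ and error at most $2^{-k^{1-\gamma}}$. The code does not depend on $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:informal-ac0}]
For depth $d$ and size $k^a$, with $a\ge1$, let $\Lambda$ be the least power of two that is at least $(a\log k)^{Cd}$. For a single code against $\ACZ$, let $\Lambda=2^{\lceil(\log\log k)^2\rceil}$. This is $k^{o(1)}$, and it eventually exceeds every fixed power of $\log k$.
\end{proof}

\end{document}
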